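\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of functoriality for unified Khovanov homology of tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Spyropoulos's theorem that the Naisse--Putyra tangle invariant, which unifies even and odd Khovanov homology, is functorial up to a unit. One direct computation of bimodule maps replaces the graded center, the adjunctions, and the separate arguments for different families of movie moves. We also obtain the Hochschild homology and cohomology of quasi-associative algebras from Mac Lane's coherence theorem.
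\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov's invariant of a tangle is a complex of bimodules over the \emph{arc algebras} $H^n$ \cite{Kho02}. Cobordisms induce maps between these complexes, and the maps are well defined up to homotopy and sign \cite{Jac04,Kho06,BN05}. \emph{Odd Khovanov homology} is a variant due to Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS13}. Putyra \cite{Put14} combined the two in a \emph{unified} theory over
\[
R=\Z[X,Y,Z^{\pm1}]/(X^2=Y^2=1).
\]
The even theory is the specialization $X=Y=Z=1$, and the odd theory is $X=Z=1$, $Y=-1$.

The odd and unified arc algebras are not associative \cite{NV18}. Naisse and Putyra \cite{NP20} nevertheless built a tangle invariant from them. They grade the algebras by a category with a 3-cocycle that measures the failure of associativity, extending an idea of Albuquerque and Majid \cite{AM99}. Another tangle theory is due to Schelstraete and Vaz \cite{SV23}. Migdail and Wehrli \cite{MW24} proved that odd Khovanov homology of links is functorial up to sign. Spyropoulos \cite{Spy25} then developed Hochschild theory for algebras graded by a category, and used it to prove functoriality for tangles over $R$.

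We reprove the three theorems of \cite{Spy25}. The first two are formal.

\begin{theorem}[Hochschild homology]\label{thm1}
Let $(\C,\alpha)$ be a grading category with a looper $\varepsilon$, let $A$ be a $\C$-graded algebra, and let $M$ be a $\C$-graded $(A,A)$-bimodule. These data have Hochschild homology groups $\HH_\bullet^{(\C,\alpha,\varepsilon)}(A,M)$, graded by the trace of $\C$. For $(BG,1,1)$, with $G$ a group, they are the classical ones.
\end{theorem}

\begin{theorem}[Hochschild cohomology]\label{thm2}
With $A$ and $M$ as above, and without a looper, there are Hochschild cohomology groups $\HH^\bullet_{(\C,\alpha)}(A,M)$. For $(BG,1)$ they are the classical Hochschild cohomology groups of a graded algebra, computed with homogeneous cochains.
\end{theorem}

The third is our main concern. Its target $\check{\mathbb K}$ consists of complexes of bimodules over the unified arc algebras and homogeneous chain maps up to units; see Subsection~\ref{ss:target}.

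\begin{theorem}[Functoriality]\label{thm3}
The Naisse--Putyra invariant extends to a 2-functor $\mathbf{Tang}\to\check{\mathbb K}$ on the 2-category of oriented tangle cobordisms. In particular:
\begin{enumerate}
\item up to sign, tangle cobordisms act functorially on the odd Naisse--Putyra invariant;
\item up to units of $R$, link cobordisms act functorially on unified Khovanov homology;
\item up to sign, link cobordisms act functorially on odd Khovanov homology.
\end{enumerate}
\end{theorem}

The proof in \cite{Spy25} follows \cite{Kho06}. It computes the graded center of $H^n$, establishes three families of adjunctions with their grading shifts, and deduces a series of statements about morphism spaces. It then treats the movie moves in groups, with a second computation of the center for the moves that do not preserve the fine grading.

Our proof uses one computation, Proposition~\ref{prop:main}. If $S$ is an identity, birth, death or saddle between flat tangles with no other closed components, then every bimodule map of the same quantum degree as $\F(S)$ is a multiple of $\F(S)$. To see this, evaluate the map on one generator for each closure of the tangle and compare neighboring closures. We never need the value of an associator or of a sign, only that it is a unit. Each side of a movie move is then such a map, up to isomorphisms and tensoring with braids, so the two sides agree. The only exception is the interchange move, which holds formally.

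The idea of comparing two generators of a rank-one module is Khovanov's \cite{Kho06}, and the use of braids to simplify a tangle appears there and in Bar-Natan's work \cite{BN05}. In the even theory, the relevant morphism spaces are computed by adjunction or duality in \cite{Kho06,CMW09}. Our comparison of neighboring closures extends Khovanov's computation of the degree-zero center \cite[Proposition 2]{Kho06}. For Theorems~\ref{thm1} and~\ref{thm2} we apply known constructions: Hochschild cohomology in a monoidal category \cite{AMS07}, and the cyclic bar complex for a shadow or trace functor \cite{PS13,Kal15}.

As in \cite{Spy25}, we take as given the construction and Reidemeister invariance of the Naisse--Putyra complex, and the movie move theorem. We state these where they are needed. From \cite{Spy25} we use only definitions.

\subsection*{Organization of the paper}
Section~\ref{s:hh} proves Theorems~\ref{thm1} and~\ref{thm2}. Section~\ref{s:arc} recalls the Naisse--Putyra theory and sets up the target category. Section~\ref{s:fun} proves Theorem~\ref{thm3}. A reader interested only in functoriality can skip Subsection~\ref{ss:hh}.

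\section{Hochschild (co)homology for $\C$-graded algebras}\label{s:hh}

In this section we work in the monoidal category of $\C$-graded modules, where the coherence theorem keeps track of all associators. Composites in $\C$ are written from left to right.

\subsection{$\C$-graded algebras and bimodules}

Let $\Bbbk$ be a commutative ring. A \emph{grading category} is a small category $\C$ with a $\Bbbk^\times$-valued 3-cocycle $\alpha$ on its nerve. The $\Bbbk$-modules graded by the morphisms of $\C$, with degree-preserving maps, form a $\Bbbk$-linear monoidal category. In it,
\[
(U\otimes V)_h=\bigoplus_{fg=h}U_f\otimes_\Bbbk V_g,
\]
and the associator sends $(x\otimes y)\otimes z$ to $\alpha(|x|,|y|,|z|)\,x\otimes(y\otimes z)$. A \emph{$\C$-graded algebra} is a monoid $(A,\mu)$ in this category. A \emph{$\C$-graded bimodule} is a bimodule object, with actions $\rho_L$ and $\rho_R$. By Mac Lane's theorem \cite[Chapter VII]{ML98}, we may omit associators from the notation.

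\subsection{The Hochschild complexes}\label{ss:hh}

A \emph{looper} \cite{Spy25} assigns a unit $\varepsilon(f,g)$ to each pair $f\colon X\to Y$, $g\colon Y\to X$, so that $\varepsilon(f,g)\varepsilon(g,f)=1$ and
\[
\alpha(f,g,h)\,\varepsilon(f,gh)\,\alpha(g,h,f)\,\varepsilon(g,hf)\,\alpha(h,f,g)\,\varepsilon(h,fg)=1
\]
whenever $fgh$ is an endomorphism. The \emph{trace} $\mathrm{Tr}(\C)$ is the set of endomorphisms modulo the equivalence relation generated by $fg\sim gf$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\langle U\rangle$ be the sum of the $U_f$ over all endomorphisms $f$, graded by $\mathrm{Tr}(\C)$. The formula $x\otimes y\mapsto\varepsilon(|x|,|y|)\,y\otimes x$ defines a natural graded isomorphism $\theta_{U,V}\colon\langle U\otimes V\rangle\to\langle V\otimes U\rangle$. The looper axioms say that $\theta_{V,U}\theta_{U,V}=\id$ and $\theta_{W,U\otimes V}\,\theta_{V,W\otimes U}\,\theta_{U,V\otimes W}=\id$. Hence
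\begin{equation}\label{eq:rotate}
\theta_{W\otimes U,V}\,\theta_{U\otimes V,W}=\theta_{U,V\otimes W}.
\end{equation}

Put $C_n=\langle M\otimes A^{\otimes n}\rangle$, with the factors numbered from $0$. For $i<n$, let $d_i$ multiply factors $i$ and $i+1$. Let $d_n=\langle\rho_L\otimes\id\rangle\,\theta_{M\otimes A^{\otimes(n-1)},A}$. We check that $d_id_j=d_{j-1}d_i$ for $i<j$.

For $j<n$, this follows from associativity of $\mu$ and $\rho_R$. For $j=n$ and $i<n-1$, it follows from naturality of $\theta$ and the fact that the two actions commute. For $j=n$ and $i=n-1$, put $U=M\otimes A^{\otimes(n-2)}$. Naturality gives
\begin{align*}
d_{n-1}d_n&=\langle\rho_L(\id\otimes\rho_L)\otimes\id\rangle\,\theta_{A\otimes U,A}\,\theta_{U\otimes A,A},\\
d_{n-1}d_{n-1}&=\langle\rho_L(\mu\otimes\id)\otimes\id\rangle\,\theta_{U,A\otimes A}.
\end{align*}
These are equal by \eqref{eq:rotate} and associativity of $\rho_L$.

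Thus $\sum(-1)^id_i$ is a differential, and we take its homology. For $(BG,1,1)$, every degree is an endomorphism and $\theta$ is the flip, so this is the classical complex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\mathcal B_n=A^{\otimes(n+2)}$, with $A$ acting on the outer factors. The maps that multiply adjacent factors are bimodule maps and satisfy the face identities, because $\mu$ is associative in the monoidal category. Their alternating sum therefore makes $\mathcal B$ a complex of bimodules. Take the cohomology of $\mathrm{Hom}_{A,A}(\mathcal B,M)$.

Given a system of grading shift functors $\varphi_i$ on bimodules, the part of degree $i$ is the cohomology of $\mathrm{Hom}_{A,A}(\varphi_i\mathcal B,M)$. For $(BG,1)$, shifting by central elements as in \cite{Spy25}, these are the classical complexes of homogeneous cochains.
\end{proof}

\section{Odd arc algebras and grading shifts}\label{s:arc}

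This section collects the facts we use from \cite{Put14,NP20}. The only statement that needs proof is Lemma~\ref{lem:shifts}, which lets us ignore the choice of grading shifts afterwards.

\subsection{The unified arc algebras}

Let $V=Rv_+\oplus Rv_-$, with $\deg v_+=(1,0)$ and $\deg v_-=(0,-1)$. Putyra's chronological TQFT $\F$ assigns $V^{\otimes\nu}$ to $\nu$ circles in the plane. On elementary cobordisms it is given by
\begin{align*}
\text{merge:}&\quad v_+\otimes v_+\mapsto v_+,\quad v_+\otimes v_-\mapsto v_-,\quad v_-\otimes v_+\mapsto XZv_-,\quad v_-\otimes v_-\mapsto0;\\
\text{split:}&\quad v_+\mapsto v_-\otimes v_++YZ\,v_+\otimes v_-,\quad v_-\mapsto v_-\otimes v_-;\\
\text{birth:}&\quad 1\mapsto v_+;\qquad\qquad\text{death:}\quad v_+\mapsto0,\quad v_-\mapsto1.
\end{align*}
Changing framings, reordering circles, or adding further circles multiplies the coefficients by units.

A basis tensor of $V^{\otimes\nu}$ with $j$ factors $v_-$ has degree $(\nu-j,-j)$. The sum of the two entries is the \emph{quantum degree}, and their difference is the number of circles. We write $\one$ for $v_+\otimes\dots\otimes v_+$. It spans the part of highest quantum degree.

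Let $B^n$ be the set of crossingless matchings of $2n$ points. We write stacked tangles from left to right, and a bar denotes reflection. For a flat tangle $t$ from $2m$ to $2n$ points, put
\[
\F(t)=\bigoplus_{a\in B^m,\ b\in B^n}\F(at\bar b).
\]
The $n$ saddles that contract $\bar bb$ give products $\F(at\bar b)\otimes\F(bt'\bar c)\to\F(att'\bar c)$. The unified arc algebra is $H^n=\F(1_n)$, where $1_n$ is the identity tangle.

The grading category $(\G,\alpha)$ of \cite{NP20} has crossingless matchings as objects. A morphism $a\to b$ is a pair $(t,p)$ of a flat tangle and an element of $\Z^2$; we call $t$ its \emph{type}. Composition stacks the tangles, adds the vectors, and adds the degree of the $n$ saddles, whose entries sum to $-n$. Give $x\in\F(at\bar b)$ the degree $(t,\deg x)$. Then $H^n$ is a $\G$-graded algebra and $\F(t)$ is a $\G$-graded $(H^m,H^n)$-bimodule. Such bimodules and their graded maps form a bicategory under $\otimes_{H^n}$, which we abbreviate to $\otimes$.

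We write $M(a,b)$ for the part of a bimodule in degrees $a\to b$. A bimodule or complex is \emph{pure of type $t$} if all its degrees have type $t$.

\subsection{Grading shifts}

Let $W\colon t\to s$ be a cobordism of flat tangles, and let $v\in\Z^2$. Naisse and Putyra define a functor $\varphi_{(W,v)}$ from pure bimodules of type $t$ to those of type $s$. By a \emph{shift} we mean one of these functors or a composite of them, including the identity. Put
\[
\lambda((i,j),(i',j'))=X^{ii'}Y^{jj'}Z^{ij'-ji'}.
\]
We use the following properties \cite[Sections 4--6]{NP20}.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A shift $\varphi$ does not change the underlying $R$-modules or maps. It sends the degree $g=(t,p)\colon a\to b$ to $\varphi g=(s,p+w_\varphi(a,b))$. For $\varphi_{(W,v)}$, the \emph{translation} $w_\varphi(a,b)$ is $v$ plus the degree of the closed-up cobordism $aW\bar b$.

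The shift multiplies the left and right actions by units $\ell(h,g)$ and $r(g,k)$, where $h$ and $k$ are degrees of identity type. We have $\varphi(hgk)=h(\varphi g)k$ and
\begin{gather*}
\frac{\ell(h'h,g)}{\ell(h',hg)\,\ell(h,g)}=\frac{\alpha(h',h,\varphi g)}{\alpha(h',h,g)},\qquad
\frac{r(g,k)\,r(gk,k')}{r(g,kk')}=\frac{\alpha(\varphi g,k,k')}{\alpha(g,k,k')},\\
\frac{\ell(h,g)\,r(hg,k)}{r(g,k)\,\ell(h,gk)}=\frac{\alpha(h,\varphi g,k)}{\alpha(h,g,k)}.
\end{gather*}
Apart from the Koszul factor $\lambda(p',w_\varphi(a,b))$ in $\ell((1_m,p'),g)$, these units depend only on the matchings involved. All these properties are preserved under composition of shifts.

\item\label{S2} For $\varphi=\varphi_{(W,v)}$ and $\psi=\varphi_{(W',v')}$ there is a shift $\chi$ and a natural isomorphism
\[
\beta\colon\varphi M\otimes\psi N\to\chi(M\otimes N).
\]
For $x\in M(a,b)$ and $y\in N(b,c)$, it multiplies $x\otimes y$ by $\lambda(\deg x,w_\psi(b,c))$ and by a unit depending only on $a,b,c$. These isomorphisms are compatible with the associativity and unit constraints.

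\item\label{S3} A cobordism $S\colon t\to s$ induces a graded bimodule map $\F(S)\colon\varphi_S\F(t)\to\F(s)$, where $\varphi_S=\varphi_{(S,0)}$. The product induces an isomorphism $\F(t)\otimes\F(t')\cong\F(tt')$. Together with $\beta$, it identifies $\F(S)\otimes\id$ and $\id\otimes\F(S)$ with the maps of the glued cobordisms.
\end{enumerate}

The equation $\varphi(hgk)=h(\varphi g)k$ has two consequences. For given $t$ and $s$, the translation is determined by its value at one pair $(a,b)$. Also, the sum of its entries does not depend on $(a,b)$. We call this sum the \emph{quantum degree} of $\varphi$.

A \emph{rescaling} $\varphi\Rightarrow\psi$ is a natural isomorphism that multiplies each $M(a,b)$ by a unit $u(a,b)$ independent of $M$. Multiplication by a unit of $R$ is an example, as are the isomorphisms induced by changes of chronology. For arbitrary shifts $\varphi,\psi,\chi$, call a natural isomorphism $\varphi M\otimes\psi N\to\chi(M\otimes N)$ \emph{standard} if it is given by a formula of the form in \ref{S2}.

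\begin{lemma}\label{lem:shifts}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $\varphi$ and $\psi$ be shifts from type $t$ to type $s$ whose translations agree at one pair. Then there is a rescaling $\varphi\Rightarrow\psi$, unique up to a unit of $R$.
\item Two standard isomorphisms out of $\varphi M\otimes\psi N$ differ by a rescaling of their targets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The translations agree at every pair. So the Koszul factors in \ref{S1} agree, as do the right-hand sides of the three identities. The quotients $\ell_\psi/\ell_\varphi$ and $r_\psi/r_\varphi$ therefore depend only on matchings. The three identities say that they define a functor to $R^\times$ from the groupoid with object set $B^m\times B^n$ and one arrow between any two objects. Let $u(a,b)$ be its value on the arrow from a fixed object to $(a,b)$. Multiplication by $u$ intertwines the actions on $\varphi M$ and $\psi M$.

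For uniqueness, let $u$ be a rescaling $\varphi\Rightarrow\varphi$, and let $M$ be the free bimodule on a generator in $M(a,b)$. Then $u$ acts on all of $M$ as $u(a,b)$. Every $M(a',b')$ is a nonzero free $R$-module, so $u$ is constant.

(b) The two target shifts have the same translation, so by (a) we may take them equal. The two isomorphisms then differ by an automorphism of $M\otimes N$ that multiplies $x\otimes y$ by a unit $u(a,b,c)$.

Take $M$ and $N$ free on generators $x\in M(a,b)$ and $y\in N(b',c)$. Then $M\otimes N$ is free on the elements $xh\otimes y$, with $h$ a basis tensor of $H^n(b,b')$. Each of these is a unit multiple of $x\otimes hy$, so $u(a,b',c)=u(a,b,c)$. The argument for uniqueness in (a) now shows that $u$ is constant.
\end{proof}

\subsection{The tangle invariant and the target category}\label{ss:target}

A bimodule is \emph{geometric} if it is isomorphic to a finite direct sum of shifts of bimodules $\F(t)$.

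\begin{definition}
The bicategory $\PP$ has objects $n\ge0$. Its 1-morphisms are bounded pure complexes of geometric bimodules, with graded differentials. A 2-morphism $M\to N$ is represented by a shift $\varphi$ from the type of $M$ to that of $N$, together with a graded chain map $f\colon\varphi M\to N$. Two pairs $(\varphi,f)$ and $(\psi,g)$ represent the same 2-morphism if $f$ is homotopic to $g\circ u$ for a rescaling $u$. The \emph{degree} of the 2-morphism is the quantum degree of $\varphi$.
\end{definition}

Vertical composition is $(\psi,g)\circ(\varphi,f)=(\psi\varphi,\,g\circ\psi f)$. Horizontal composition is $(f\otimes g)\circ\beta^{-1}$ for a standard isomorphism $\beta$, which exists by \ref{S2} and Lemma~\ref{lem:shifts}(a).

Composing a standard isomorphism with rescalings gives a standard isomorphism. Since $\lambda$ is bilinear, so does applying two standard isomorphisms in succession. Lemma~\ref{lem:shifts}(b) therefore shows that horizontal composition is well defined and satisfies the interchange law. The associativity and unit constraints are natural by \ref{S2}.

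The ring $R$ acts on 2-morphisms by multiplication, and its units act trivially. By Lemma~\ref{lem:shifts}(a), every shift has an inverse up to rescaling. So $(\varphi,f)$ is invertible whenever $f$ is a homotopy equivalence.

The target $\check{\mathbb K}$ of \cite{Spy25} also allows complexes with homogeneous differentials that preserve only the quantum degree, and it inverts quasi-isomorphisms. Its 2-morphisms are sums of graded maps $\varphi M\to N$ up to units. Regarding a pure complex as a 1-morphism of $\check{\mathbb K}$ gives a 2-functor $\PP\to\check{\mathbb K}$. It is therefore enough to prove Theorem~\ref{thm3} with target $\PP$.

\begin{remark}
Here, as in the proof in \cite{Spy25}, maps defined on different shifts are compared through the natural isomorphism between those shifts. Lemma~\ref{lem:shifts}(a) shows that this comparison is unambiguous up to one unit of $R$. It cannot be omitted: exchanging two distant saddles contributes $X$ on a closure where both are merges, and $Y$ on a closure where both are splits.
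\end{remark}

Write an oriented tangle diagram $T$ as a word in U-turns and crossings. The Naisse--Putyra complex $\K(T)$ is the tensor product of the complexes of the letters. A U-turn $t$ contributes $\F(t)$. A crossing contributes the cone of the graded saddle map between suitable shifts of its two resolutions. Each factor is pure, so $\K(T)$ is a 1-morphism of $\PP$. For a link it is Putyra's unified complex \cite{NP20}.

\begin{theorem}[{\cite[Lemmas 6.12--6.17]{NP20}; see also \cite[Section 7]{Spy24}}]\label{thm:NP}
If $T$ and $T'$ differ by a planar isotopy or a Reidemeister move, there is a shift $\varphi$ of quantum degree zero and a graded homotopy equivalence $\varphi\K(T)\to\K(T')$.
\end{theorem}

\section{Up-to-unit functoriality}\label{s:fun}

We use the presentation of $\mathbf{Tang}$ from \cite{CRS97,BL03}, in the form and with the numbering of \cite[Section 2]{Kho06}. Objects are sequences of signs of even length, and 1-morphisms are words in U-turns and crossings. The 2-morphisms are movies, whose steps are \emph{Morse steps} (births, deaths and saddles) and \emph{isotopy steps} (Reidemeister moves and the planar T-, H- and N-moves). Saddles and deaths carry framings.

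Two movies present isotopic cobordisms if and only if, ignoring framings, they are related by the 31 movie moves. These include their variants under reflection, time reversal, and changes of crossings and orientations. A move may be applied with vertical strands added on both sides, and inside a larger movie.

Send a sequence of length $2n$ to $n$, a diagram $T$ to $\K(T)$, a Morse step $S$ to $\F(S)$, and an isotopy step to an equivalence from Theorem~\ref{thm:NP}. Extend to movies by tensor product and composition. Isotopy steps give invertible 2-morphisms, and for any movie $\Sigma$,
\begin{equation}\label{eq:degree}
\deg\K(\Sigma)=\#\text{births}+\#\text{deaths}-\#\text{saddles}.
\end{equation}
We must show that the two sides of each movie move give the same 2-morphism of $\PP$.

\subsection{Maps between bimodules of flat tangles}

Call a cobordism $S\colon t\to s$ of flat tangles \emph{basic} if it is an identity, a birth, a death or a saddle, and $t$ and $s$ have no closed components except the circle that is born or dies.

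\begin{proposition}\label{prop:main}
Let $S\colon t\to s$ be basic, and let $\psi$ be a shift of the same quantum degree as $\varphi_S$. Let $f\colon\psi\F(t)\to\F(s)$ be a nonzero graded bimodule map. Then there is a rescaling $\varphi_S\Rightarrow\psi$, under which $f=\kappa\,\F(S)$ for a unique $\kappa\in R$.
\end{proposition}

\begin{proof}
Choose $(a,b)$ where $f$ is nonzero. The difference of the entries of $w_\psi(a,b)$ is the number of circles of $as\bar b$ minus the number of circles of $at\bar b$. The same holds for $\varphi_S$. The sums of the entries also agree, so the translations agree at $(a,b)$. By Lemma~\ref{lem:shifts}(a), we may assume $\psi=\varphi_S$. Now $f$ and $\F(S)$ are maps out of the same bimodule $M=\varphi_S\F(t)$, whose actions differ from those of $\F(t)$ only by units.

For each $(a,b)$, let $y_{ab}\in M(a,b)$ be $\one$, unless $S$ is a death. In that case let $y_{ab}$ have $v_-$ on the dying circle and $v_+$ elsewhere. Put $z_{ab}=\F(S)(y_{ab})$. Some coefficient of $z_{ab}$ is a unit.

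\smallskip
\emph{Step 1: $f$ is determined by the $f(y_{ab})$.}
Fix $(a,b)$ and an endpoint $i$ of $t$. Consider the basis tensor of $H^m(a,a)$ or $H^n(b,b)$ that has $v_-$ exactly on the circle through $i$, and write $D_i$ for its action. All the saddles defining this action are merges. So, up to units, $D_i$ changes $v_+$ to $v_-$ on the circle through $i$, and it kills a basis tensor that already has $v_-$ there. Both $f$ and $\F(S)$ commute with $D_i$.

Every circle of $at\bar b$, other than a dying one, passes through an endpoint. Hence $y_{ab}$ generates $M(a,b)$ under the $D_i$, together with $\one$ in the case of a death. In that case $f(\one)=\F(S)(\one)=0$, because a death raises quantum degree and removes a circle.

\smallskip
\emph{Step 2: $f(y_{ab})=\kappa_{ab}z_{ab}$ for some $\kappa_{ab}\in R$.}
The elements $f(y_{ab})$ and $z_{ab}$ have the same degree. Unless $S$ splits a circle of $at\bar b$, the element $z_{ab}$ is a unit multiple of $\one$ and so spans its degree.

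Suppose $S$ splits a circle. Number the circles of $as\bar b$ so that the new ones are $1$ and $2$. Let $e_j$ be the basis tensor with $v_-$ on circle $j$ only, and let $e_{jk}$ be the one with $v_-$ on circles $j$ and $k$ only. The $e_j$ span the degree of $z_{ab}$, and the coefficient of $e_1$ in $z_{ab}$ is a unit.

Since $s$ has no closed components, there are endpoints $i$ and $i'$ on circles $1$ and $2$. They lie on the same circle of $at\bar b$, so $(D_i-uD_{i'})y_{ab}=0$ for some unit $u$. Thus $D_i-uD_{i'}$ kills both $f(y_{ab})$ and $z_{ab}$.

Suppose it kills $\sum\xi_je_j$. The coefficient of $e_{1j}$ gives $\xi_j=0$ for $j\ge3$. The coefficient of $e_{12}$ shows that $\xi_2$ is a fixed unit times $\xi_1$. So such an element is determined by $\xi_1$, and is a multiple of $z_{ab}$.

\smallskip
\emph{Step 3: $\kappa_{ab}$ does not depend on $(a,b)$.}
Suppose $a$ and $a'$ differ by one saddle. Then $a'\bar a$ has $m-1$ circles, and the numbers of circles of $at\bar b$ and $a't\bar b$ differ by one. By symmetry, assume the first is larger.

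The action $H^m(a',a)\otimes M(a,b)\to M(a',b)$ is given by $m$ saddles, and it lowers the total number of circles by $m$. So all of these saddles are merges. Hence $y_{a'b}=hy_{ab}$, where $h$ is a unit multiple of $\one\in H^m(a',a)$. Therefore
\[
\kappa_{a'b}\,z_{a'b}=f(hy_{ab})=\kappa_{ab}\,h\,\F(S)(y_{ab})=\kappa_{ab}\,z_{a'b},
\]
and $\kappa_{a'b}=\kappa_{ab}$. The same argument applies to $b$.

Any two matchings are joined by a sequence of saddles. Indeed, a saddle between an arc and one nested directly inside it shortens the total length of the arcs, so every matching can be reduced to the unnested one. Thus $\kappa_{ab}$ is a constant $\kappa$, and Step 1 gives $f=\kappa\,\F(S)$. The scalar is unique because $z_{ab}$ has a unit coefficient.
\end{proof}

\subsection{Primitive 2-morphisms}

Call a 2-morphism $\theta$ of $\PP$ \emph{primitive} if it satisfies two conditions:
\begin{itemize}
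\item every nonzero 2-morphism with the same source, target and degree is $\kappa\theta$ for some $\kappa\in R$;
\item $\kappa\theta=\theta$ only when $\kappa$ is a unit.
\end{itemize}

\begin{lemma}\label{lem:prim}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Two primitive 2-morphisms with the same source, target and degree are equal.
\item If $S\colon t\to s$ is basic and $\tau,\tau'$ are braids, then the induced 2-morphism $\K(\tau t\tau')\to\K(\tau s\tau')$ is primitive. So is its composite on either side with invertible 2-morphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Primitive 2-morphisms are nonzero, so $\theta'=\kappa\theta$ and $\theta=\kappa'\theta'$ for some $\kappa,\kappa'$. Then $\kappa\kappa'\theta=\theta$. So $\kappa$ is a unit, and $\theta'=\theta$.

(b) The complexes $\F(t)$ and $\F(s)$ lie in homological degree zero, so there are no homotopies between them. By Proposition~\ref{prop:main} and the uniqueness of rescalings, $\F(S)$ is primitive. By \ref{S3}, it is identified with the map $\K(t)\to\K(s)$.

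The complexes $\K(\tau)$ and $\K(\tau')$ are invertible 1-morphisms, by the second Reidemeister move. Tensoring with an invertible 1-morphism, or composing with an invertible 2-morphism, is a bijection on 2-morphisms. It commutes with multiplication by $R$ and changes all degrees by the same amount. It therefore preserves primitivity.
\end{proof}

\subsection{Proof of functoriality}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Move 31 is the interchange law, which holds in $\PP$. For every other move, the two sides have the same degree by \eqref{eq:degree}. By Lemma~\ref{lem:prim}, it suffices to write each side as the map of a basic cobordism between two braids, composed with invertible 2-morphisms. This is read off from the list of moves. The descriptions below are unaffected by adding vertical strands, and they cover all variants.

In the following moves every step is an isotopy step, and the frames have the indicated isotopy type.
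\begin{center}
\begin{tabular}{ll}
1, 2, 8, 9, 10, 12, 21, 26 & a flat tangle without closed components\\
3--6, 13, 23a, 25 & a braid\\
7, 11, 14 & one U-turn composed with braids\\
15--20 & tangles of these three kinds, side by side
\end{tabular}
\end{center}
In each case the first frame is isotopic to some $\tau t\tau'$, with $t$ flat and without closed components. Both sides are invertible, so they have the required form with $S$ the identity of $t$.

Move 23b has the same form, with $t$ a U-turn. Its nontrivial side is a birth followed by a merge with the new circle, or a split followed by the death of the new circle. By the formulas for $\F$, this sends each basis tensor to a unit multiple of itself, so it is invertible.

In each remaining move, each side has exactly one Morse step, and all its other steps are isotopy steps. The Morse step is as follows.
\begin{center}
\begin{tabular}{ll}
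27, 28 & a birth or death among vertical strands\\
24 & a saddle between flat tangles without closed components\\
29 & a saddle, with one crossing above or below it\\
30 & a saddle, with one crossing above it and one below it\\
22 & a Morse step, with a distant crossing or U-turn above or below it
\end{tabular}
\end{center}
Put the crossings into $\tau$ and $\tau'$. What remains is a basic cobordism, as required.

This proves that $\K$ respects all the movie moves. Lemma~\ref{lem:prim} also shows that the two framings of a saddle or death give the same 2-morphism. We obtain a 2-functor $\mathbf{Tang}\to\PP$, and hence one to $\check{\mathbb K}$.

For (1), specialize to $X=Z=1$ and $Y=-1$. This preserves chain maps and homotopies, and sends units to $\pm1$. For (2), take $m=n=0$. There is then only one pair of matchings, so a rescaling is just a unit of $R$, and $\K(L)$ is Putyra's complex. Specializing (2) gives (3).
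\end{proof}

\begin{remark}
The frames of an isotopy step are also isotopic to tangles $\tau t\tau'$ of the above kind. By Lemma~\ref{lem:prim}, any two equivalences of degree zero for such a step agree in $\PP$. So the 2-functor does not depend on the choices made in Theorem~\ref{thm:NP}, and it is the one defined in \cite{Spy25}.
\end{remark}

\end{document}
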